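\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}

\begin{document}

\title{Classical instability forces position--momentum mutual information in quantum billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of avoided crossings suggest that chaos creates mutual information between position and momentum in billiard eigenstates. We prove a lower bound on this information, valid for arbitrary sequences of high-energy eigenstates. It is the sum of the classical mutual information and a Planck-scale term, which is positive whenever the states have weight on a chord that violates the resonator stability condition. In every ergodic billiard with a positive Lyapunov exponent, almost all eigenstates therefore keep a fixed amount of mutual information, although their classical limit has none. Among smooth billiards of positive curvature, only the disk has an asymptotically uncorrelated eigenbasis. We also construct avoided crossings in dispersing billiards where the information rises by nearly one bit, and others where it falls by nearly one bit.
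\end{abstract}

\maketitle

\section{Introduction}

At an avoided crossing, two levels repel and their eigenstates mix~\cite{vNW}. The mixing typically raises the Shannon entropy of the states, in configuration space~\cite{Park18} as well as in phase space~\cite{Nader}. Park, Lee and Jeong~\cite{PLJ} found numerically that, in quadrupole and oval billiards, it also raises the mutual information $I(S;P)$ between boundary position and tangential momentum. They proposed that chaos enhances this correlation and that its peak marks hybridization in any geometry. More recently, Wang~\cite{Wang} computed the analogous quantity for a quenched kicked top and found that chaos lowers it to a plateau. Both studies are numerical.

The rigorous theory of chaotic eigenstates does not decide whether any correlation survives at high energy. Quantum ergodicity~\cite{GL,HZ} says that almost all boundary Husimi distributions converge weakly to a density proportional to $\sqrt{1-p^2}$. Position and momentum are independent under this density, so the mutual information at any fixed resolution tends to zero. Husimi functions still oscillate on the Planck scale, as Nonnenmacher and Voros~\cite{NV} emphasized. Oscillation alone is not enough, however. A sparse rectangular array of coherent states has a very uneven Husimi function that is almost a product.

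In this work, we show that classical instability prevents such factorization. The main result, Theorem~\ref{main}, is the inequality
\begin{equation*}
\liminf I(S;P)\ \ge\ I_{\rm cl}(\mu)+\int\Phi\,d\mu .
\end{equation*}
Here $\mu$ is the classical limit of the eigenstates, $I_{\rm cl}(\mu)$ is its mutual information, and $\Phi$ is positive on an explicit set of unstable rays. No random-wave or random-matrix hypothesis is used. We deduce an information gap for ergodic hyperbolic billiards, and a rigidity theorem that covers both geometries of Ref.~\cite{PLJ}. Finally, we prove that the peak at an avoided crossing does occur, but is not universal.

The mechanism is as follows. A Husimi function that factorizes on a Planck cell belongs to a Gaussian aligned with the $s$ and $p$ axes. An eigenstate reproduces itself along each chord, and an unstable chord tilts every aligned Gaussian. Factorization thus fails at one end of the chord or the other. Several tools in the argument are standard: the Gaussian-beam law and its stability condition~\cite{KL}, the transport of boundary data by the billiard map~\cite{GL,HZ,BFS}, and the use of local limits of eigenfunctions (see, e.g., Ref.~\cite{Ing}). To our knowledge, the resulting bounds on mutual information are new.

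\emph{Roadmap.}---Section~II fixes the setting, and Sec.~III proves the main inequality. Section~IV applies it to chaotic billiards and Sec.~V to convex ones. Avoided crossings are treated in Sec.~VI, and Sec.~VII concludes.

\section{Conceptual and Analytical Framework}

\subsection{Physical System and Ray Dynamics}

Let $\Omega\subset\R^2$ be a bounded connected Lipschitz domain whose boundary consists of finitely many arcs, each smooth up to its ends. The arc length $s\in\R/L\mathbb Z$ runs through the boundary components in turn, with $\Omega$ on the left. All junctions of arcs count as corners. We write $\mathbf r(s)$ for the boundary point, $\mathbf n$ for the outward normal and $\kappa$ for the curvature, which is positive on convex arcs.

A point $z=(s,p)$ of $\Sigma=(\R/L\mathbb Z)\times[-1,1]$ is a ray leaving $\mathbf r(s)$ with tangential velocity $p$ and normal velocity $\gamma=\sqrt{1-p^2}$. Its chord is \emph{regular} if it meets the boundary only at its two ends, transversally and away from corners. On the open set of regular chords, the billiard map $\beta(z)=(s',p')$ is smooth and preserves area. If $\ell$ is the chord length, its Jacobian is
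\begin{equation}\label{M}
M=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}(\kappa\ell-\gamma)/\gamma'&-\ell/(\gamma\gamma')\\
\kappa\gamma'+\kappa'\gamma-\kappa\kappa'\ell&(\kappa'\ell-\gamma')/\gamma\end{pmatrix}.
\end{equation}
Let $M_n(z)$ be the Jacobian of $\beta^n$. These matrices act on complex slopes by $M\tau=(c+d\tau)/(a+b\tau)$. The \emph{aligned} slopes form the compact arc $\Gamma=\{iy:0\le y\le\infty\}$ of the Riemann sphere.

A segment of $n$ regular chords starting at $z$ is called \emph{tilting} if no $\tau\in\Gamma$ satisfies $M_l(z)\tau\in\Gamma$ for all $1\le l\le n$. Let $U$ be the set of starting points of tilting segments. Since $\Gamma$ is compact, tilting is an open condition for each $n$, and $U$ is open.

If $\tau=iy_1/y_0$ and $M\tau$ both lie in $\Gamma$, then
\begin{equation}\label{align}
ac\,y_0^2+bd\,y_1^2=0 .
\end{equation}
This is impossible when $abcd=ad(ad-1)>0$. Hence $z\in U$ whenever the diagonal entries of some $M_n(z)$ have a product outside $[0,1]$. For a single chord, the condition reads
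\begin{equation}\label{gg}
gg'\notin[0,1],\qquad g=1-\kappa\ell/\gamma,\quad g'=1-\kappa'\ell/\gamma' .
\end{equation}
This is the instability condition of a two-mirror resonator~\cite{KL}, here at oblique incidence.

\subsection{Phase-Space Representation and Mutual Information}

Let $(\nabla^2+k^2)\psi=0$ with Dirichlet conditions and $\|\psi\|_{L^2}=1$. Extend $u=k^{-1}\partial_n\psi$ periodically to $\R$. The Husimi distribution~\cite{Crespi,BFS} is
\begin{equation}
h(s,p)=\frac{k}{2\pi}\Big(\frac k\pi\Big)^{1/2}
\Big|\int_\R u(t)\,e^{-ikp(t-s)-k(t-s)^2/2}\,dt\Big|^2 .
\end{equation}
Any other window width proportional to $k^{-1/2}$ is covered by changing the unit of length. Put $Z=\int_\Sigma h$, and let $\rho=h/Z$ on $\Sigma$ have marginals $\rho_S,\rho_P$. We study
\begin{equation}
I(\psi)=I(S;P)=H(S)+H(P)-H(S,P)=\int_\Sigma\rho\ln\frac{\rho}{\rho_S\rho_P}.
\end{equation}
For a probability measure $\mu$ on $\Sigma$, let $I_{\rm cl}(\mu)\in[0,\infty]$ be its relative entropy with respect to the product of its marginals. It is the limit of the discrete mutual informations on any nested sequence of rectangular grids whose mesh tends to zero~\cite{Gray}.

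We use three known facts. In the last two, $(\psi_j)$ is an orthonormal eigenbasis ordered by energy, $f$ is continuous with support away from the corners and from $|p|=1$, and $d\nu_{\rm eq}=2\gamma\,ds\,dp/(\pi|\Omega|)$.
\begin{itemize}
\item[(F1)] Rellich's identity~\cite{Rellich} gives $\oint|u|^2\le C_\Omega$, and for smooth $\Omega$ also $\oint(\mathbf r\cdot\mathbf n)|u|^2=2$. By Plancherel's theorem, the mass of $h$ over all real $p$ equals $\oint|u|^2$, so $Z\le C_\Omega$.
\item[(F2)] $N^{-1}\sum_{j\le N}\int fh_j\to\int f\,d\nu_{\rm eq}$ (Ref.~\cite{HZ}, Lemma~1.2).
\item[(F3)] If $\beta$ is ergodic, then $\int fh_j\to\int f\,d\nu_{\rm eq}$ along a set of indices of density one (Ref.~\cite{HZ}, Theorem~1.1).
\end{itemize}
Reference~\cite{HZ} uses pseudodifferential observables. For smooth $f$ these differ from the coherent-state observables by $o(1)$ in norm, and (F1) extends the statements to continuous $f$.

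\section{Informational Behavior at the Planck Scale: General Billiards}

\begin{theorem}\label{main}
There is a continuous function $\Phi\ge0$ on $\Sigma$, depending only on $\Omega$ and positive exactly on $U$, with the following property. Let $\psi_j$ be any eigenfunctions with $k_j\to\infty$ such that $h_j\,dz$ converges weakly on $\Sigma$ to a measure $\nu\neq0$. Then, with $\mu=\nu/\nu(\Sigma)$,
\begin{equation}\label{ineq}
\liminf_{j\to\infty}I(\psi_j)\ \ge\ I_{\rm cl}(\mu)+\int\Phi\,d\mu .
\end{equation}
\end{theorem}

The bound by $I_{\rm cl}(\mu)$ alone is the usual lower semicontinuity of relative entropy. The content of the theorem is the additional term.

\subsection{Local States and Factorization}

We magnify the boundary function around $z=(s,p)$ by setting
\begin{equation}
u_z(x)=(2\pi)^{-1/2}k^{1/4}e^{-i\sqrt k\,px}\,u(s+x/\sqrt k).
\end{equation}
Let $(T,f)$ be the bilinear pairing of a tempered distribution $T\in\Sch'$ with a Schwartz function $f\in\Sch$. For $w=(q,\eta)$ put $\phi_w(x)=\pi^{-1/4}e^{-i\eta x-(x-q)^2/2}$ and $Q_T(w)=|(T,\phi_w)|^2$. Then $Q_{u_z}(w)=h(z+w/\sqrt k)$. Define a local mass and a factorization defect by
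\begin{equation}
W(T)=\int_{\R^2}\frac{Q_T(w)\,dw}{\pi(1+|w|^2)^2},\qquad
D(T)=\inf_{f_1,f_2}\int_{\square}\Big(\sqrt{Q_T(q,\eta)}-f_1(q)f_2(\eta)\Big)^2dw,
\end{equation}
where $\square=[-\frac12,\frac12]^2$. We abbreviate $W(z)=W(u_z)$ and $D(z)=D(u_z)$.

The coherent-state resolution of the identity and the Cauchy--Schwarz inequality give $|(T,f)|\le W(T)^{1/2}\|f\|_*$ for a fixed continuous seminorm $\|\cdot\|_*$ on $\Sch$. In particular $h(z)\le C_0W(z)$. Moreover, every sequence with bounded $W$ has a subsequence converging in $\Sch'$. Along it $Q$ converges locally uniformly, and hence $D$ converges.

Let $\hat p=-i\partial_x$. We say that $T\ne0$ \emph{has slope} $\tau$ if it is an eigenvector of $\hat p-\tau x$, or of $x$ when $\tau=\infty$. The slope is unique if it exists, because two independent linear combinations of $x$ and $\hat p$ have a nonzero scalar commutator.

\begin{lemma}\label{gauss}
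If $T\neq0$ and $D(T)=0$, then $T$ has a slope in $\Gamma$.
\end{lemma}

\begin{proof}
The function $F(\zeta)=(T,e^{-x^2/2+\zeta x})$ is entire and nonzero, and $Q_T=\pi^{-1/2}e^{-q^2}|F(q-i\eta)|^2$. Products form a closed subset of $L^2(\square)$, so $Q_T$ is a product on $\square$. On a small rectangle without zeros,
\[
0=\partial_q\partial_\eta\ln|F|=\operatorname{Im}(\ln F)''.
\]
Thus $(\ln F)''$ is a real constant $t$, and $F=\exp(t\zeta^2/2+\alpha\zeta+\alpha_0)$ everywhere. Since $Q_T$ grows at most polynomially, $0\le t\le1$.

Under the injective map $T\mapsto F$, the distribution $xT$ corresponds to $F'$, and $(x-\partial_x)T$ corresponds to $\zeta F$. The equation $F'=(t\zeta+\alpha)F$ therefore becomes $[it\hat p+(1-t)x]T=\alpha T$. The slope is $i(1-t)/t\in\Gamma$.
\end{proof}

\subsection{Transport Along a Chord}

\begin{lemma}\label{transport}
Let $\psi_j$ be eigenfunctions with $k_j\to\infty$, let $z_j\to z$ with $z$ regular, and let $N_j\ge1/k_j$. Suppose that $u_{z_j}/N_j\to T$ and $u_{\beta z_j}/N_j\to\tilde T$ in $\Sch'$. Then $T=0$ if and only if $\tilde T=0$. If $T$ has slope $\tau$, then $\tilde T$ has slope $M(z)\tau$.
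\end{lemma}

\begin{proof}
We drop the index $j$. Take Cartesian coordinates $(X,Y)$ with origin at the start of the $j$th chord and $X$ along it. For $A\in C_c^\infty(\R)$ and large $k$, the beam
\begin{equation}
v=e^{-ikX}B_k(X,\sqrt k\,Y),\qquad
B_k(X,y)=\int A(\xi)\,e^{i\xi y+iX(k-\sqrt{k^2-k\xi^2})}\,d\xi,
\end{equation}
solves the Helmholtz equation exactly. Uniformly for bounded $X$, the function $B_k$ and its $X$ derivatives converge in $\Sch(\R_y)$ to those of $B(X,y)=\int A(\xi)e^{i\xi y+iX\xi^2/2}d\xi$.

Choose a smooth cutoff $\Theta$ equal to one near the limiting chord, whose support meets $\partial\Omega$ only in two short arcs around the ends. The continuation of the chord leaves $\Omega$ at both ends, so we can arrange that $|Y|$ is bounded below on $\operatorname{supp}\nabla\Theta\cap\overline\Omega$. There $v$ and $\nabla v$ are $O(k^{-\infty})$. Green's formula gives
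\begin{equation}\label{green}
\oint\Theta v\,u\,ds=-\frac1k\int_\Omega\psi\,(\nabla^2+k^2)(\Theta v)=O(k^{-\infty}).
\end{equation}

At arc-length distance $\sigma$ from the first and second ends, respectively, the boundary satisfies
\begin{align*}
X&=p\sigma+\tfrac12\kappa\gamma\sigma^2+O(\sigma^3),& Y&=-\gamma\sigma+O(\sigma^2),\\
X&=\ell+p'\sigma-\tfrac12\kappa'\gamma'\sigma^2+O(\sigma^3),& Y&=\gamma'\sigma+O(\sigma^2).
\end{align*}
Put $\sigma=x/\sqrt k$. On the two arcs, $\Theta v$ equals $e^{-i\sqrt kpx}f_k(x)$ and $e^{-ik\ell}e^{-i\sqrt kp'x}\tilde f_k(x)$, where
\begin{equation}
f_k\to f=e^{-i\kappa\gamma x^2/2}B(0,-\gamma x),\qquad
\tilde f_k\to\tilde f=e^{i\kappa'\gamma'x^2/2}B(\ell,\gamma'x)
\end{equation}
locally with all derivatives. The convergence holds in $\Sch$, because both sequences are bounded there. Indeed, $\sqrt k|Y|$ is comparable to $|x|$ on the arcs, and all $x$ derivatives of $\sqrt kY$ and of the residual phases are $O(1+|x|)$.

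Multiply Eq.~(\ref{green}) by $k^{3/4}/N$ and pass to a subsequence on which $e^{-ik\ell}\to e^{i\theta}$. We obtain
\begin{equation}\label{dual}
(T,f)+e^{i\theta}(\tilde T,\tilde f)=0 .
\end{equation}
By density, this holds for all $A\in\Sch$.

The map $\mathcal K:f\mapsto\tilde f$ is an isomorphism of $\Sch$. It is composed of a quadratic phase, a dilation, free propagation, a dilation and a quadratic phase. Let $\check p=i\partial_x$ be the transpose of $\hat p$. Commuting the pair $(x,\check p)$ through these five factors multiplies it by
\[
\begin{pmatrix}1&0\\-\kappa'\gamma'&1\end{pmatrix}
\begin{pmatrix}1/\gamma'&0\\0&\gamma'\end{pmatrix}
\begin{pmatrix}1&\ell\\0&1\end{pmatrix}
\begin{pmatrix}-\gamma&0\\0&-1/\gamma\end{pmatrix}
\begin{pmatrix}1&0\\-\kappa\gamma&1\end{pmatrix}=M .
\]
That is, $x\mathcal K=\mathcal K(ax+b\check p)$ and $\check p\,\mathcal K=\mathcal K(cx+d\check p)$. By Eq.~(\ref{dual}), $T$ and $\tilde T$ are related by an isomorphism under which $x$ and $\hat p$ acting on $\tilde T$ correspond to $ax+b\hat p$ and $cx+d\hat p$ acting on $T$. Both claims follow.
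\end{proof}

Compactness now converts these limiting statements into estimates at finite $k$.

\begin{lemma}\label{local}
(a) For every compact set $K$ of regular chords there is a $C$ such that, for all eigenfunctions with $k\ge C$ and all $z\in K$,
\begin{equation}\label{la}
h(\beta z)\le C\,W(z)+\tfrac12\big[W(\beta z)+k^{-2}\big].
\end{equation}
The same holds with $z$ and $\beta z$ exchanged.

(b) Let $K$ be a compact set of starting points of tilting segments with $n$ chords. For every $\epsilon>0$ there is a $C$ such that, for all eigenfunctions with $k\ge C$ and all $z\in K$,
\begin{equation}\label{lb}
h(z)\le C\sum_{l=0}^nD(\beta^lz)+\epsilon\Big[\sum_{l=0}^nW(\beta^lz)+k^{-2}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Suppose a claim fails, and take a counterexample $(\psi_j,z_j)$ for each $C=j$. Put $N_j^2=\sum_{l=0}^nW(\beta^lz_j)+k_j^{-2}$, with $n=1$ in case (a). Along a subsequence, $z_j\to z\in K$ and $u_{\beta^lz_j}/N_j\to T_l$ for every $l$. Recall that $h\le C_0W$.

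In case (a), failure gives $h(\beta z_j)\ge N_j^2/2$ and $W(z_j)\le C_0N_j^2/j$. Hence $T_1\ne0$ and $T_0=0$, contrary to Lemma~\ref{transport}. The exchanged inequality is proved in the same way.

In case (b), failure gives $Q_{T_0}(0)\ge\epsilon$ and $D(T_l)=0$ for all $l$. By Lemma~\ref{transport}, every $T_l$ is nonzero. By Lemma~\ref{gauss}, it has a slope $\tau_l\in\Gamma$. Lemma~\ref{transport} and uniqueness of slopes give $\tau_l=M_l(z)\tau_0$. This is impossible on a tilting segment.
\end{proof}

\subsection{Proof of the Main Inequality}

Pass to a subsequence on which $I(\psi_j)$ converges to its lower limit $I_\infty$. We may assume that $I_\infty$ is finite.

\emph{Step 1: transport of mass.} The function $W_j$ is the convolution of $h_j$ with an approximate identity, and the total mass of $h_j$ is bounded. Thus $\int fW_j\to\int f\,d\nu$ for continuous $f$ with compact support in $|p|<1$. Integrate Lemma~\ref{local}(a) against a continuous $f\ge0$ supported in $K$, use area preservation, and take the limit. After absorbing the terms with coefficient $\frac12$, we get
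\begin{equation}\label{quasi}
\frac1{2C}\int f\,d\nu\le\int f\circ\beta^{-1}\,d\nu\le2C\int f\,d\nu .
\end{equation}
In particular, along regular chords $\beta$ preserves the null sets and the support of $\nu$.

\emph{Step 2: information controls the defect.} Fix a rectangular grid on $\Sigma$ whose dividing lines are $\nu$-null. Let $I_{\rm grid}$ denote the discrete mutual information of the cell probabilities. On each cell, let $\varpi$ be the multiple of $\rho_S\rho_P$ that has the same mass as $\rho$. The chain rule and the inequality $\ln x\ge2(1-x^{-1/2})$ give
\[
I(\psi)-I_{\rm grid}(\rho)=\int_\Sigma\rho\ln\frac\rho\varpi\ge\int_\Sigma(\sqrt\rho-\sqrt\varpi)^2 .
\]
If the square $z+\square/\sqrt k$ lies in one cell, then $\sqrt{Z\varpi}$ is a product on it. Hence $D(z)$ is at most the average of $Z(\sqrt\rho-\sqrt\varpi)^2$ over that square. For a compact set $G$ avoiding the grid lines and $|p|=1$, Fubini's theorem yields, for large $k$,
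\begin{equation}\label{hell}
\int_GD(z)\,dz\le Z\,\big[I(\psi)-I_{\rm grid}(\rho)\big].
\end{equation}

\emph{Step 3: integration.} Let $K\subset U$ be a closed disk on which one value of $n$ works. Let $0\le f\le1$ be continuous and supported in $K$, away from the preimages of the grid lines under $\beta^0,\dots,\beta^n$. Iterating Eq.~(\ref{quasi}) gives $\sum_{l=0}^n\int f\circ\beta^{-l}d\nu\le C'\int f\,d\nu$, where $C'$ depends only on $K$ and $n$. Apply Eq.~(\ref{lb}) with $\epsilon=1/(2C')$, integrate against $f$, and use Eq.~(\ref{hell}). In the limit,
\[
\int f\,d\nu\le C(n+1)\,\nu(\Sigma)\,\big[I_\infty-I_{\rm grid}(\mu)\big]+\frac12\int f\,d\nu .
\]
The excluded preimages are $\nu$-null by Step~1. We let $f$ increase to one on the rest of the interior of $K$, and then refine the grid. This gives
\begin{equation}\label{disk}
\mu(\operatorname{int}K)\le C_K\big[I_\infty-I_{\rm cl}(\mu)\big],
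\end{equation}
with a constant $C_K\ge1$ that does not depend on the sequence.

Cover $U$ by the interiors of countably many such disks $K_1,K_2,\dots$. Choose continuous functions $0\le f_m\le1$ that are positive exactly on $\operatorname{int}K_m$, and set $\Phi=\sum_m2^{-m}f_m/C_{K_m}$. Summing Eq.~(\ref{disk}) proves Theorem~\ref{main}.\hfill$\square$

\medskip
We will use the following consequence. For every continuous $f\ge0$ with compact support in $U$, there is a $c_f>0$ such that all eigenfunctions satisfy
\begin{equation}\label{cor}
I(\psi)\ge c_f\int fh-o(1)\qquad(k\to\infty).
\end{equation}
To see this, choose $c_f$ with $c_fC_\Omega f\le\Phi$. A sequence violating Eq.~(\ref{cor}) by a fixed amount would have a subsequence with a nonzero weak limit, and that subsequence would violate Eq.~(\ref{ineq}).

\section{Information Gap Across Chaotic Systems}

We call a billiard \emph{chaotic} if almost every orbit is regular, $\beta$ is ergodic for $ds\,dp$, and there is almost everywhere an invariant splitting $E^u\oplus E^s$ with Lyapunov exponents $\pm\lambda\ne0$. The Sinai billiard and the stadium are examples~\cite{CM}.

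\begin{theorem}\label{chaos}
For every chaotic billiard there is a constant $c_\Omega>0$ such that, in any orthonormal eigenbasis, $I(\psi_j)\ge c_\Omega$ for a set of indices of density one.
\end{theorem}

\begin{proof}
By Eq.~(\ref{cor}) and (F3), it suffices to show that $U$ is nonempty. Call a direction oblique if it is neither horizontal nor vertical. Time reversal $(s,p)\mapsto(s,-p)$ conjugates $\beta$ to $\beta^{-1}$ and preserves both axes. The set where $E^s$ is oblique and the set where $E^u$ is oblique therefore have equal measure.

Suppose this measure is positive. For some $\eta>0$, the set where $E^u$ makes an angle of at least $\eta$ with both axes has positive measure. By ergodicity, some point $z$ with oblique $E^s(z)$ visits this set infinitely often. Both coordinate vectors at $z$ have a nonzero component along a vector $e^u$ spanning $E^u(z)$. Up to $o(1)$, each column of $M_n(z)$ is thus a fixed nonzero multiple of $M_n(z)e^u$. Along the visiting times, all four entries diverge. So $|ad|>1$ for some $n$, and $z\in U$.

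Otherwise $E^u$ and $E^s$ are the two axes almost everywhere, and $M$ permutes them. Since $b\ne0$, it exchanges them, so $a=0$. By continuity, $\ell=\gamma/\kappa(s)$ for all chords joining two small arcs. For fixed $s$, this equation places the second arc on the circle of diameter $1/\kappa(s)$ tangent to the boundary at $\mathbf r(s)$. These circles share an arc, so they all coincide, and the first arc lies on the same circle. Its curvature is then both $\kappa$ and $2\kappa$ with $\kappa>0$, which is impossible.
\end{proof}

Since $\nu_{\rm eq}$ is a product measure, the gap $c_\Omega$ is invisible at every fixed resolution. Ergodicity is needed only for the density-one statement. In any billiard with $U\neq\emptyset$, Eq.~(\ref{cor}) and (F2) give
\begin{equation}\label{mean}
\liminf_{N\to\infty}\frac1N\sum_{j\le N}I(\psi_j)>0 .
\end{equation}
A single chord satisfying Eq.~(\ref{gg}) is enough for this.

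\section{Classical Invariant Curves and Rigidity: Quadrupole and Oval Billiards}

Smooth billiards with positive curvature have invariant curves and are never ergodic~\cite{Laz}. For them, vanishing mutual information characterizes the disk.

\begin{theorem}\label{rigid}
Let $\partial\Omega$ be a smooth closed curve with positive curvature.

(a) Some orthonormal eigenbasis satisfies $\liminf N^{-1}\sum_{j\le N}I(\psi_j)=0$ if and only if $\Omega$ is a disk.

Suppose in addition that $\partial\Omega$ is analytic and is not a circle.

(b) The upper density of $\{j:I(\psi_j)\le\delta\}$ tends to zero as $\delta\to0$.

(c) Let any eigenfunctions satisfy $k_j\to\infty$, $I(\psi_j)\to0$ and $h_j\,dz\to\nu$. Then the support of $\nu$ in $|p|<1$ is either a finite, possibly empty, union of periodic orbits whose chords satisfy $0\le gg'\le1$, or is contained in a discrete family of invariant lines $p=\mathrm{const}$.
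\end{theorem}

\begin{proof}
(a) In the disk, the modes $J_m(kr)e^{im\theta}$ have $h$ independent of $s$, so $I=0$. Now let the radius of curvature $R(s)$ be nonconstant, and write dots for $s$ derivatives. With $p=\cos\varphi$, the billiard map is smooth up to $\varphi=0$, and~\cite{Laz}
\begin{equation}\label{laz}
s'=s+2R\varphi+O(\varphi^2),\qquad\varphi'=\varphi-\tfrac23\dot R\varphi^2+O(\varphi^3).
\end{equation}
Hence $a,d=1+O(\varphi)$, $b<0$ and $c=\frac23\ddot R\varphi^3+O(\varphi^4)$. Since $R$ is periodic and nonconstant, $\ddot R$ takes both signs. Where $\ddot R<0$ and $\varphi$ is small, $ad=1+bc>1$. Thus $U\ne\emptyset$ and Eq.~(\ref{mean}) applies.

(b) We first show that $U$ has full measure. Let $a_1,b_1,c_1,d_1$ be the entries of $M(\beta z)$. If $z\notin U$, some aligned slope at $\beta z$ stays aligned under both $M(z)^{-1}$ and $M(\beta z)$. By Eq.~(\ref{align}), the equations $cd\,y_0^2+ab\,y_1^2=0$ and $a_1c_1y_0^2+b_1d_1y_1^2=0$ have a common nonzero solution. Therefore the analytic function
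\begin{equation}
E(z)=cd\,b_1d_1-ab\,a_1c_1
\end{equation}
vanishes at every point of the annulus $|p|<1$ outside $U$.

If $E$ vanished identically, then $c$ and $c_1$ would have the same sign for small $\varphi$. Start an orbit with very small $\varphi$ at a point where $\ddot R>0$. By Eq.~(\ref{laz}), $|\ln(\varphi'/\varphi)|\le C(s'-s)$, so the angle changes by a bounded factor during one circuit. The steps stay small, and the orbit lands in a fixed closed interval on which $\ddot R<0$. There $c$ has the opposite sign, a contradiction. So $E\not\equiv0$, and its zero set has measure zero.

Place the origin inside $\Omega$, and note that $\int\mathbf r\cdot\mathbf n\,d\nu_{\rm eq}=2$. Given $\eta>0$, choose a continuous $f$ with compact support in $U$ such that $0\le f\le\mathbf r\cdot\mathbf n$ and $\int f\,d\nu_{\rm eq}\ge2-\eta$. By (F1), $\int fh_j\le2+o(1)$. By (F2), the indices with $\int fh_j<1$ then have upper density at most $\eta$. For all other large indices, Eq.~(\ref{cor}) gives $I(\psi_j)>c_f/2$.

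(c) Assume that $\nu$ does not vanish on $|p|<1$. Theorem~\ref{main} gives $I_{\rm cl}(\mu)=0$ and $\mu(U)=0$. The support in $|p|<1$ is therefore a product set $A\times B$, disjoint from $U$. It is invariant by Eq.~(\ref{quasi}), and $E$ vanishes on it.

If $A$ is finite, only finitely many chords join its points, and we obtain the first alternative.

If $A$ is infinite, analyticity gives $E(\cdot,p)\equiv0$ for every $p\in B$. Since $E\not\equiv0$, the set $B$ has no accumulation point in $(-1,1)$. For $p_0\in B$, the analytic function $s\mapsto p'(s,p_0)$ has compact range in $(-1,1)$, so it takes finitely many values on $A$. It is therefore a constant $p_1$. The map $\beta$ preserves area and each edge of the annulus, so $p_1=p_0$.
\end{proof}

Theorem~\ref{rigid} covers both geometries of Ref.~\cite{PLJ}. The oval is given by $y^2=b_0^2F(x)$ with $F=(1-x^2/a_0^2)/(1+\varepsilon x)$. For $0<|\varepsilon|a_0<1$ we have $F''=2(\varepsilon^2-a_0^{-2})/(1+\varepsilon x)^3<0$, so the boundary is analytic, noncircular and positively curved. The quadrupole $r=1+\chi\cos2\theta$ has the same properties for $0<\chi<1/5$. This includes the range $0.06\le\chi\le0.12$ studied there.

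\emph{In the quadrupole there are no invariant lines $p=\mathrm{const}$ with $|p|<1$.} We use Gutkin's Fourier argument~\cite{Gutkin}. Regard $R$ as a function of the normal angle $\vartheta$. An invariant line $p=\cos\varphi$ with $0<\varphi<\pi$ requires $\int_{-\varphi}^{\varphi}R(\vartheta+t)\sin t\,dt=0$ for all $\vartheta$. Because $\int_{-\varphi}^\varphi\sin2t\,\sin t\,dt=\frac43\sin^3\varphi\neq0$, the second harmonic of $R$ must vanish. Now $R=w+w''$, where $w=\mathbf r\cdot\mathbf n$ is the support function. In the quadrupole, $w'(\vartheta)=r\,dr/ds$ has the sign of $-\sin2\vartheta$, so
\[
\int_0^{2\pi}R\cos2\vartheta\,d\vartheta=\frac32\int_0^{2\pi}w'\sin2\vartheta\,d\vartheta<0 .
\]
Quadrupole eigenstates can thus lose their mutual information only by concentrating on the whispering-gallery edge $|p|=1$ and on finitely many periodic orbits.

Invariant curves that are not flat have the opposite effect. A measure with a density along an analytic curve that has no horizontal or vertical piece is singular with respect to the product of its marginals. Then $I_{\rm cl}=\infty$ and $I(\psi_j)\to\infty$. Such sequences exist in the integrable ellipse~\cite{HezZ}. Chaos therefore guarantees mutual information, but a large value does not imply chaos.

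\section{Peaks and Dips at Avoided Crossings}

The preceding bounds hold whether or not a state is hybridized. We now show that hybridization itself can move the mutual information in either direction.

\begin{theorem}\label{ac}
For every $\delta>0$ there are two smooth families $\Omega_t$, $-1\le t\le1$, of dispersing billiards with four strictly concave sides. Each has two adjacent simple eigenvalues whose gap is proportional to $\sqrt{1+\Lambda^2t^2}$, with $\Lambda>1/\delta$ and relative error below $\delta$. On both branches:

(a) in the first family, $I<\delta$ at $t=\pm1$ and $|I-\ln2|<\delta$ at $t=0$;

(b) in the second family, $|I-\ln2|<\delta$ at $t=\pm1$ and $I<\delta$ at $t=0$.

In both families, $H(S,P)$ at $t=0$ exceeds its values at $t=\pm1$ by $\ln2$, up to an error $\delta$.
\end{theorem}

\begin{proof}
\emph{Step 1: opening a crossing.} Suppose the rectangle $[0,L_x]\times[0,L_y]$ has an eigenvalue of multiplicity exactly two, with separable modes $\psi_1,\psi_2$. Deform it by $\mathrm{id}+\epsilon\mathbf V$, where $\mathbf V$ is a polynomial vector field. By degenerate perturbation theory~\cite{Kato}, the first-order shifts are the eigenvalues of Hadamard's matrix $-\oint(\mathbf V\cdot\mathbf n)\,\partial_n\psi_i\,\partial_n\psi_j\,ds$. When these are distinct, the pulled-back eigenfunctions converge in $H^1$, as $\epsilon\to0$, to the combinations given by its eigenvectors.

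For $\mathbf V_0=(x,0)$ the matrix is diagonal, with distinct entries $-2k_{x,1}^2$ and $-2k_{x,2}^2$. Let
\[
\mathbf V_1=\Big(\big(1-\tfrac x{L_x}\big)w_1(y)-\tfrac x{L_x}w_2(y),\ \big(1-\tfrac y{L_y}\big)w_3(x)-\tfrac y{L_y}w_4(x)\Big),
\]
where the polynomials $w_m$ vanish at the corners and satisfy $w_m''<0$. This field bends all four sides inward. Its off-diagonal matrix element is linear in the $w_m$. It is not identically zero on polynomials vanishing at the corners, because $\partial_n\psi_1\partial_n\psi_2\not\equiv0$. Every such polynomial is a difference of two strictly concave ones, so we can choose $\mathbf V_1$ with a nonzero off-diagonal element $v$.

Take $\mathbf V=\mathbf V_1+(t_0+t_1t)\mathbf V_0$, with $t_0,t_1$ chosen so that the traceless part of the matrix is
\[
v\begin{pmatrix}\Lambda t&1\\1&-\Lambda t\end{pmatrix}.
\]
For large $\Lambda$ and then small $\epsilon>0$, the domains are dispersing and the gap has the stated form. Up to signs, the eigenfunctions are as close as we wish to $(\psi_1\pm\psi_2)/\sqrt2$ at $t=0$, and to $\psi_1,\psi_2$ at $t=\pm1$.

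For Lipschitz $\phi$ we have $\oint\phi\,\partial_n\psi=\int(\nabla\phi\cdot\nabla\psi-k^2\phi\psi)$. Applied to extensions of the periodized windows, this shows that $H^1$ convergence gives uniform convergence of $h$ on $\Sigma$, after rescaling $s$ to a common perimeter. All entropies then converge. It remains to find rectangles in which $\psi_1$, $\psi_2$ and $\psi_1\pm\psi_2$ have the required entropies.

\emph{Step 2: entropies of rectangle modes.} Suppose that $u=\sum_lc_{el}e^{ikp_ls}$ on each side $e$, of length $L_e$, with a bounded number of terms. Let $k\to\infty$ while $L_e$ and $|c_{el}|$ converge, with nonzero total mass, and the $p_l$ converge to distinct points of $(-1,1)$. At distances greater than $k^{-1/4}$ from the corners, $h$ equals
\[
\tilde h(s,p)=\sum_l|c_{el}|^2\sqrt{k/\pi}\;e^{-k(p-p_l)^2}\qquad(s\in e)
\]
up to $O(k^{-\infty})$. Near the corners, both functions have mass $O(k^{-1/4})$. Both, and their marginals, are bounded by $C\sqrt k$. For $0\le x,y\le C\sqrt k$ we have $|x\ln x-y\ln y|\le C'(|x-y|+k^{-1})\ln k$. Hence the entropies of $h$ and $\tilde h$ differ by $O(k^{-1/4}\ln k)$. The Gaussians separate as $k\to\infty$, so
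\begin{equation}\label{disc}
I=I(e;l)+o(1),\qquad H(S,P)=H(e,l)+\langle\ln L_e\rangle+\tfrac12\big[1+\ln(\pi/k)\big]+o(1),
\end{equation}
where the discrete pair $(e,l)$ has probabilities proportional to $L_e|c_{el}|^2$.

A mode with wave vector $k(\cos\alpha,\sin\alpha)$ has $p=\pm\cos\alpha$ on the horizontal sides, with weight proportional to $L_x\sin^2\alpha$. It has $p=\pm\sin\alpha$ on the vertical sides, with weight proportional to $L_y\cos^2\alpha$. Opposite sides and opposite signs have equal weights. Whenever $|p|$ determines the orientation of the side, it follows that $I(e;l)=H_2(\omega)$. Here $H_2$ is the binary entropy and $\omega$ is the total weight of the horizontal sides.

\emph{Step 3: a peak.} Fix a small $\eta>0$. By the prime number theorem, as $x\to\infty$ there are distinct odd primes $q_1,q_3\sim x$, $q_2\sim(1+\eta)x$ and $q_4\sim(1+2\eta)x$. Put $A=q_1q_2$, $B=q_3q_4$, $L_x=\sqrt A/x$ and $L_y=\sqrt B/x$. The modes with quantum numbers
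\[
(m_1,n_1)=\tfrac12(q_2+q_1,\ q_4-q_3),\qquad(m_2,n_2)=\tfrac12(q_2-q_1,\ q_4+q_3)
\]
are degenerate, since $m_1^2-m_2^2=A$ and $n_2^2-n_1^2=B$. As $A$ and $B$ are coprime, any mode $(m,n)$ of the same energy has $m^2=m_2^2+rA$ and $n^2=n_1^2+(1-r)B$ for an integer $r$. The inequalities $m_2^2<A$ and $n_1^2<B$ force $r\in\{0,1\}$. The multiplicity is therefore two.

The limits of $\sin\alpha_1$ and $\cos\alpha_2$ are $\eta+O(\eta^2)$ and $\eta/2+O(\eta^2)$. The four values of $|p|$ thus have distinct limits in $(0,1)$. The horizontal weight $\omega$ is $O(\eta^2)$ for $\psi_1$, is $1-O(\eta^2)$ for $\psi_2$, and is $\frac12+O(\eta)$ for both hybrids. Letting $x\to\infty$ and then $\eta\to0$, we find that $I$ rises from $0$ to $\ln2$. At the same time $H(e,l)$ rises from $\ln4$ to $\ln8$, and all side lengths tend to one. This gives the first family.

\emph{Step 4: a dip.} Take the unit square and the modes $(m,n)$ and $(n,m)$, where $m^2+n^2$ is an odd prime. The multiplicity is exactly two. The arguments of Gaussian primes are equidistributed~\cite{Hecke}, so we can let $k\to\infty$ with $\alpha\to\alpha_0$, where $\alpha_0\ne\pi/4$ is as close to $\pi/4$ as we wish. Each separable mode has $I\to H_2(\sin^2\alpha_0)$, which is close to $\ln2$.

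In either hybrid, every side carries $\pm\cos\alpha$ with weight $\sin^2\alpha$ and $\pm\sin\alpha$ with weight $\cos^2\alpha$. So $e$ and $l$ are independent, and $I\to0$. Meanwhile $H(e,l)$ rises from $\ln4+H_2(\sin^2\alpha_0)$ to $\ln8+H_2(\sin^2\alpha_0)$. This gives the second family.
\end{proof}

Part (a) establishes, in explicit billiards, the joint rise of entropy and mutual information reported in Ref.~\cite{PLJ}. Part (b) shows that the same rise in entropy can come with an almost complete loss of mutual information.

\section{Conclusion}

The mutual information of high-energy billiard eigenstates exceeds its classical value whenever that value is finite and the states have weight on tilting ray segments. In a chaotic billiard, almost all eigenstates consequently remain correlated although the classical equilibrium is not. In the convex quadrupole, correlation can disappear only at the whispering-gallery edge and on finitely many periodic orbits. The link between instability and correlation suggested in Ref.~\cite{PLJ} is thus a general theorem, while the sign of the change at an avoided crossing depends on the modes involved.

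The results have two limitations. The function $\Phi$ comes from a compactness argument, so we know exactly where it is positive but have no numerical value for it. Also, Theorems~\ref{main}--\ref{rigid} are high-energy statements and Theorem~\ref{ac} uses small deformations of rectangles, so none of them describes the particular crossings computed in Ref.~\cite{PLJ}. Gaussian wave statistics~\cite{NV} suggest that $I$ tends to one minus Euler's constant, about $0.42$, for typical chaotic eigenstates. Proving this value remains open.

\end{document}
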